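\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\title{Extremal length and the spectrum of the magnetic Laplacian on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemme}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\nero}{\smallskip$\bullet\quad$}
\newcommand{\abs}[1]{\lvert{#1}\rvert}
\newcommand{\norm}[1]{\lVert{#1}\rVert}
\newcommand{\scal}[2]{\langle{#1},{#2}\rangle}
\newcommand{\R}{{\bf R}}
\newcommand{\C}{{\bf C}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\bd}{\partial}
\newcommand{\eps}{\epsilon}

\begin{document}
\maketitle

\begin{abstract}
We study the magnetic Neumann Laplacian on a compact Riemannian surface of genus $\gamma$, with no assumption on the metric, the number of holes or the potential. We define an invariant $h$ by lengths, areas and fluxes alone, and prove that $h/\pi^2\le\lambda_1\le C\log^2(\gamma+2)\,h$. The constant $1/\pi^2$ and the order $\log^2\gamma$ are both sharp. We then consider the conformal metric of least area in which every loop is at least as long as its holonomy angle. Its area density is a magnetic Hardy weight with constant one. Used as an electric potential, it reproduces every magnetic eigenvalue up to a factor depending only on the genus. For planar domains all these constants are absolute. As an application, we obtain a lower bound with the optimal power of the width ratio for convex domains with any number of convex holes.

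\medskip
\noindent{\it 2020 Mathematics Subject Classification.} 58J50, 35P15.

\noindent{\it Key words and phrases.} Magnetic Laplacian, Aharonov--Bohm effect, Upper and lower bounds, Extremal length, Hardy inequality
\end{abstract}

\section{Introduction}

Throughout the paper, $(\Omega,g)$ is a compact, connected, orientable Riemannian surface of genus $\gamma$, whose boundary is smooth and may be empty. Planar domains with any number of holes have $\gamma=0$. A smooth real $1$-form $A$ defines the connection $\nabla^Au=du-iuA$ on complex functions, and the quadratic form
$$
Q_A(u)=\int_\Omega\abs{\nabla^Au}^2,\qquad u\in H^1(\Omega,\C).
$$
The associated operator is the {\it magnetic Laplacian} $\Delta_A$ with magnetic Neumann conditions. Its eigenvalues are written
$$
0\le\lambda_1(\Omega,A)\le\lambda_2(\Omega,A)\le\dots
$$
All paths are piecewise $C^1$. The {\it flux} and the {\it holonomy angle} of a loop $c$ are
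$$
\Phi^A_c=\frac1{2\pi}\oint_cA,\qquad \delta(c)=2\pi\,d(\Phi^A_c,\Z)\in[0,\pi].
$$
By \cite{Sh,HHHO}, the first eigenvalue is positive exactly when $\delta(c)>0$ for some loop. The problem we address is to make this criterion quantitative: how large is $\lambda_1$, given the geometry and the fluxes?

For \emph{closed potentials}, Colbois and Savo \cite{CS1} proved a lower bound on cylinders by slicing them into circles, and proposed to go on to surfaces of higher genus. They later treated convex planar domains with convex holes \cite{CS2}, and gave upper bounds in \cite{CS3}.

For \emph{general potentials}, Ballmann, Br\"uning and Carron \cite{BBC} bound the spectrum from below by the ratio between the holonomy and the length of loops, with constants depending on curvature and diameter. Lange, Liu, Peyerimhoff and Post \cite{LLPP} prove a Cheeger inequality, whose constant involves a minimization over gauges. A converse is given in \cite{ELMP} for closed potentials, under a lower Ricci bound. For \emph{Hardy inequalities}, the basic result is that of Laptev and Weidl \cite{LW} for one Aharonov--Bohm pole; Balinsky \cite{Ba} obtained weights for several poles by conformal mapping.

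None of these results determines the order of magnitude of $\lambda_1$ on an arbitrary planar domain. We do so here on surfaces of any fixed genus, first for $\lambda_1$ and then for the whole spectrum. The potential is not required to be closed.

\subsection{Main estimate for the first eigenvalue}

A {\it density} is a continuous function $\rho\ge0$ on $\Omega$. It gives a path $c$ the length $\ell_\rho(c)=\int_c\rho\,ds$. If $E\subset\Omega$ is compact, we call $\rho$ {\it $E$-admissible} when
$$
\ell_\rho(c)\ge\delta(c)\quad\text{for every loop $c$ which meets $E$.}
$$
For example, $\abs A$ is always $E$-admissible. We set
$$
M_A(E)=\inf\Big\{\int_\Omega\rho^2:\ \rho\text{ is $E$-admissible}\Big\},
\qquad
h(\Omega,A)=\inf_{\abs E>0}\frac{M_A(E)}{\abs E},
$$
where $\abs E$ is the area. Thus $M_A(E)$ is the conformal modulus, in the sense of Ahlfors and Beurling \cite{Ah}, of the loops meeting $E$, each weighted by its holonomy angle.

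\begin{thm}\label{first}
There is an absolute constant $C$ such that, for every surface $\Omega$ of genus $\gamma$ and every potential $A$,
\begin{equation}\label{main}
\frac1{\pi^2}\,h(\Omega,A)\le\lambda_1(\Omega,A)\le C\log^2(\gamma+2)\,h(\Omega,A).
\end{equation}
The constant $1/\pi^2$ cannot be increased. The factor $\log^2(\gamma+2)$ cannot be replaced by $o(\log^2\gamma)$, even for closed potentials.
\end{thm}

\nero The proof applies to the connection Laplacian of any Euclidean vector bundle of rank $n$ over $\Omega$, with an extra factor $n$ in the upper bound. See Section \ref{preliminary}.

\subsection{The minimal area metric and the whole spectrum}

The $\Omega$-admissible densities form a non-empty convex set. Its closure in $L^2(\Omega)$ has a unique element of least norm, which we denote by $\rho_A$. We call $\rho_A^2\,g$ the {\it minimal area metric} of $A$. It depends only on the conformal class of $g$ and on the numbers $\delta(c)$. The analogous problem in which all non-contractible loops must have the same minimal length occurs in string theory \cite{Zw}.

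\begin{thm}\label{hardy}
{\rm a)} For all $u\in H^1(\Omega,\C)$,
\begin{equation}\label{hardyineq}
\int_\Omega\abs{\nabla^Au}^2\ge\int_\Omega\rho_A^2\abs u^2.
\end{equation}
{\rm b)} Let $W\ge0$ be any integrable weight such that $Q_A(u)\ge\int_\Omega W\abs u^2$ for all $u$. Then, for all smooth real functions $f$,
$$
\int_\Omega Wf^2\le\int_\Omega\abs{df}^2+C\log^2(\gamma+2)\int_\Omega\rho_A^2f^2,
$$
where $C$ is an absolute constant.
\end{thm}

\nero Suppose that $\Omega$ is conformal to the product $[0,a]\times\R/2\pi\Z$, with angular variable $\theta$, and that $A$ is closed with flux $\Phi$. Then $\rho_A=d(\Phi,\Z)\abs{d\theta}$. Indeed this density is admissible, and the Cauchy--Schwarz inequality on the circles shows that it is minimal. On a round annulus, \eqref{hardyineq} is therefore the Laptev--Weidl inequality. Equality holds for $u=1$ in the gauge $A=\pm d(\Phi,\Z)\,d\theta$.

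\medskip

By \eqref{hardyineq}, the form $q(f)=\int_\Omega(\abs{df}^2+\rho_A^2\abs f^2)$ is closed on $H^1(\Omega,\C)$. Let $\nu_1\le\nu_2\le\dots$ be its eigenvalues. These are the Neumann eigenvalues of the Schr\"odinger operator $\Delta+\rho_A^2$, which has no magnetic term.

\begin{thm}\label{all}
There is a constant $C_\gamma$, depending only on the genus, such that for every surface $\Omega$ of genus $\gamma$, every potential $A$ and every $k\ge1$,
$$
C_\gamma^{-1}\,\nu_k\le\lambda_k(\Omega,A)\le C_\gamma\,\nu_k.
$$
\end{thm}

The point is the uniformity. The holes may be as many, as close together and as irregular as one likes, so no local Poincar\'e inequality or volume doubling is available. Note also that the index $k$ is the same on both sides.

\nero The proof gives a comparison principle for fluxes. If $m\ge1$ and $d(\Phi^A_c,\Z)\le m\,d(\Phi^{A'}_c,\Z)$ for all loops $c$, then
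\begin{equation}\label{comparison}
\lambda_k(\Omega,A)\le C_\gamma^2\,m^2\,\lambda_k(\Omega,A')\quad\text{for all $k$.}
\end{equation}

\nero We do not determine the best $C_\gamma$. Example \ref{expander} shows that it grows at least like $\log^2\gamma$.

\subsection{Planar domains with convex holes}

Let $\Omega$ be obtained from a smooth convex body $G_0\subset\R^2$ by removing the interiors of finitely many disjoint smooth convex bodies $G_1,\dots,G_N$ contained in its interior. From each point of an inner boundary curve, follow the normal ray into $\Omega$ until it first meets $\bd\Omega$ again. Let $\beta$ and $B$ be the infimum and the supremum of the lengths of these segments, and let $L$ be the length of $\bd G_0$.

\begin{thm}\label{convex}
If $A$ is closed and has flux $\Phi_j$ around $G_j$, then
$$
\lambda_1(\Omega,A)\ge\frac1{4L^2}\,\frac\beta B\,\min_{1\le j\le N}d(\Phi_j,\Z)^2.
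$$
\end{thm}

For several holes, the bound in \cite{CS2} has the factor $\beta^4/B^4$, and its authors suspected that this power was not sharp. For one hole they obtained the first power, at the cost of a factor depending on the shape of $G_0$, and showed by an example that no smaller power is possible.

\medskip

Theorems \ref{first} to \ref{convex} are proved in Sections \ref{secfirst} to \ref{secconvex}. The two sharpness statements are proved in Section \ref{sharpness}. The upper bounds depend on two published decomposition theorems for graphs drawn on surfaces, which are stated and adapted in the Appendix.

\section{Proof of the main estimate}\label{secfirst}

\subsection{Preliminary facts and notation}\label{preliminary}

In this section $F\to\Omega$ is a Euclidean vector bundle of real rank $n$ with a metric connection $\nabla$. We write $\lambda_1$ for the lowest eigenvalue of the form $\int_\Omega\abs{\nabla u}^2$ on sections of class $H^1$, and $P_c$ for the parallel transport along a path $c$.

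A density $\rho$ is called {\it $E$-admissible} if for each $p\in E$ there is a unit vector $\xi\in F_p$ such that
\begin{equation}\label{angle}
\angle(\xi,P_c\xi)\le\ell_\rho(c)\quad\text{for all loops $c$ based at $p$.}
\end{equation}
This compares holonomy with length as in \cite{BBC}, but in a variable conformal metric. The invariant $h$ is defined as before, and we prove
\begin{equation}\label{bundle}
h/\pi^2\le\lambda_1\le Cn\log^2(\gamma+2)\,h.
\end{equation}
For the magnetic Laplacian we have $n=2$, and $P_c$ is multiplication by $e^{2\pi i\Phi_c^A}$. The angle in \eqref{angle} is then $\delta(c)$, so \eqref{bundle} gives \eqref{main}.

If $U$ is a smooth section of unit length and $c$ is a loop based at $p$, then
\begin{equation}\label{unit}
\angle\big(U(p),P_cU(p)\big)\le\int_c\abs{\nabla U}\,ds.
\end{equation}
To see this, transport $U(c(t))$ back to $p$ along $c$. We get a curve on the unit sphere of $F_p$ from $U(p)$ to $P_c^{-1}U(p)$, of length at most $\int_c\abs{\nabla U}\,ds$.

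We also use repeatedly that $\abs{\nabla(s/\abs s)}\le\abs{\nabla s}/\abs s$ wherever a section $s$ does not vanish. Bounds on derivatives of Lipschitz functions and sections are meant almost everywhere.

The genus enters only through the next lemma, proved in the Appendix.

\begin{lemme}\label{cover}
Let $\Omega$ have genus $\gamma$ and carry any Riemannian metric, and let $r>0$.

{\rm a)} There are finitely many real Lipschitz functions $\phi_i$, with supports of diameter at most $r$, such that
$$
\sum_i\phi_i^2=1,\qquad \sum_i\abs{d\phi_i}^2\le\frac{C_0\log^2(\gamma+2)}{r^2},
$$
where $C_0$ is an absolute constant.

{\rm b)} There are three finite families ${\cal F}_1,{\cal F}_2,{\cal F}_3$ of functions $\psi:\Omega\to[0,1]$ with the following properties. Each $\psi$ is $(K_\gamma/r)$-Lipschitz and its support has diameter at most $r$. Two members of the same family have disjoint supports. At every point of $\Omega$, some $\psi$ equals $1$. Here $K_\gamma$ depends only on $\gamma$.
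\end{lemme}

\subsection{Proof of the lower bound}

We integrate over level sets, following Maz'ya's proof of the capacitary inequality \cite{Ma}. In place of truncations we use maps into a hemisphere.

Let $u$ be a first eigensection. Where $u\ne0$, write $u=r\omega$ with $r=\abs u$, so that
$$
\abs{\nabla u}^2=\abs{dr}^2+r^2\abs{\nabla\omega}^2.
$$
Fix $\eps>0$ and a smooth function $\chi:[0,\infty)\to[0,1]$ which vanishes near $0$, equals $1$ on $[1,\infty)$, and satisfies $0\le\chi'\le1+\eps$. For $t>0$ put
$$
E_t=\{r^2\ge t\},\qquad \theta_t=\frac\pi2\,\chi\Big(\frac{r^2}t\Big),\qquad U_t=(\omega\sin\theta_t,\ \cos\theta_t).
$$
Then $U_t$ is a smooth unit section of $F\oplus\R$. It equals $(0,1)$ near the zeros of $u$, and $(\omega,0)$ on $E_t$. By \eqref{unit}, applied to $F\oplus\R$, the density $\abs{\nabla U_t}$ is $E_t$-admissible. Hence
\begin{equation}\label{level}
h\,\abs{E_t}\le\int_\Omega\abs{\nabla U_t}^2.
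\end{equation}
Where $u\neq0$ we have $\abs{\nabla U_t}^2=\abs{d\theta_t}^2+\sin^2\theta_t\,\abs{\nabla\omega}^2$. The substitution $x=r^2/t$ gives
$$
\int_0^\infty\abs{\nabla U_t}^2dt
=\pi^2\abs{dr}^2\int_0^1\chi'(x)^2dx
+r^2\abs{\nabla\omega}^2\int_0^\infty\sin^2\Big(\frac\pi2\chi(x)\Big)\frac{dx}{x^2}.
$$
The first integral on the right is at most $(1+\eps)^2$. The second is at most $\frac{\pi^2}4(1+\eps)^2+1\le\pi^2(1+\eps)^2$. Integrating \eqref{level} in $t$, we obtain
$$
h\int_\Omega\abs u^2\le\pi^2(1+\eps)^2\int_\Omega\abs{\nabla u}^2.
$$
Letting $\eps\to0$ gives $h\le\pi^2\lambda_1$.

\subsection{Proof of the upper bound}

We must build test sections from an admissible density. Any density is a uniform limit of larger, smooth, positive ones, so we may assume that $\rho$ is smooth and positive. We write $d_\rho$ for the distance of the metric $\rho^2g$.

\subsubsection{First step: a local gauge}

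\begin{lemme}\label{local}
Assume that \eqref{angle} holds at $p$. On a neighborhood of the ball $\{d_\rho(p,\cdot)\le\frac1{2\sqrt n}\}$ there is a Lipschitz unit section $e$ which satisfies $\abs{\nabla e}^2\le8n\rho^2$ on that ball.
\end{lemme}

Note that the ball may contain many holes and handles.

\begin{proof}
For $x\in\Omega$ and a unit vector $\eta\in F_x$, set
$$
D(x,\eta)=\sup\big\{\scal{P_c\xi}{\eta}-\ell_\rho(c):\ c\text{ is a path from $p$ to $x$}\big\}.
$$
This is finite, and continuous in $\eta$. For loops at $p$, \eqref{angle} gives $\abs{P_c\xi-\xi}\le\ell_\rho(c)$. Hence $D(p,\eta)=\scal\xi\eta$. If $c$ is any path from $x$ to $y$, concatenation with $c$ and with its reverse gives
\begin{equation}\label{lipD}
\abs{D(y,P_c\eta)-D(x,\eta)}\le\ell_\rho(c).
\end{equation}
Imitating the formula for the Steiner point of a convex body, we define
$$
s(x)=n\int D(x,\eta)\,\eta\,d\eta,
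$$
where $d\eta$ is the invariant probability measure on the unit sphere of $F_x$. For a unit vector $v$ we have $\int\scal v\eta\,\eta\,d\eta=v/n$ and $\int\abs{\scal v\eta}\,d\eta\le1/\sqrt n$. Therefore $s(p)=\xi$ and, by \eqref{lipD},
$$
\abs{s(y)-P_cs(x)}\le\sqrt n\,\ell_\rho(c).
$$
So $s$ is Lipschitz, $\abs{\nabla s}^2\le2n\rho^2$, and $\abs s\ge1-\sqrt n\,d_\rho(p,\cdot)$. On the ball $\abs s\ge\frac12$, and we take $e=s/\abs s$.
\end{proof}

\subsubsection{Second step: gluing}

\begin{prop}\label{frame}
Let $\rho$ be smooth, positive and $E$-admissible. There are finitely many Lipschitz sections $\sigma_i$ of $F$ such that
$$
\sum_i\abs{\sigma_i}^2=1\ \text{ on $E$},\qquad
\sum_i\abs{\nabla\sigma_i}^2\le Cn\log^2(\gamma+2)\,\rho^2\ \text{ on $\Omega$},
$$
where $C$ is an absolute constant.
\end{prop}

\begin{proof}
Apply Lemma \ref{cover}a to the metric $\rho^2g$ with $r=\frac1{2\sqrt n}$. Keep only those $\phi_i$ whose support contains a point $p_i\in E$. Let $e_i$ be the section given by Lemma \ref{local} at $p_i$. It is defined near the support of $\phi_i$, so $\sigma_i=\phi_ie_i$ extends by zero. The first property is clear. As $\abs{e_i}=1$, we have, in the metric $g$,
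$$
\sum_i\abs{\nabla\sigma_i}^2=\sum_i\big(\abs{d\phi_i}^2+\phi_i^2\abs{\nabla e_i}^2\big)
\le\big(4nC_0\log^2(\gamma+2)+8n\big)\rho^2.
$$
This proves the second property.
\end{proof}

\subsubsection{End of the proof}

Using each $\sigma_i$ as a test section and summing, we find
$$
\lambda_1\abs E\le\lambda_1\sum_i\int_\Omega\abs{\sigma_i}^2
\le\sum_i\int_\Omega\abs{\nabla\sigma_i}^2\le Cn\log^2(\gamma+2)\int_\Omega\rho^2.
$$
Taking the infimum over $\rho$ and $E$ completes the proof of \eqref{bundle}.

\section{Proof of Theorem \ref{hardy}: the Hardy inequality}

We return to the magnetic Laplacian. In this section and the next, {\it admissible} means $\Omega$-admissible.

\medskip
{\bf Proof of a).} By density and scaling we may assume that $u$ is smooth and $\abs u\le1$. The idea is that $u$ produces a competitor for the minimal area problem.

\medskip
{\bf Step 1.} {\it If $\rho$ is positive and admissible, then the density
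$$
\tilde\rho=\rho+\frac12\Big(\frac{\abs{\nabla^Au}^2}\rho-\rho\abs u^2\Big)
$$
is admissible.}

\medskip
Clearly $\tilde\rho>0$. Let $c$ be a non-constant loop, and put $\ell=\ell_\rho(c)$ and $\delta=\delta(c)\le\ell$. Parametrize $c$ by its $\rho$-length $t\in[0,\ell]$ and set
$$
v(t)=u(c(t))\exp\Big(-i\int_{c|_{[0,t]}}A\Big).
$$
Then $\abs{v'}\le\abs{\nabla^Au}/\rho$ and $v(\ell)=e^{-2\pi i\Phi^A_c}v(0)$. Expanding $v$ in the functions $e^{2\pi i(j-\Phi^A_c)t/\ell}$, $j\in\Z$, gives $\int\abs{v'}^2\ge(\delta/\ell)^2\int\abs v^2$. This is the estimate on a circle used in \cite{CS1}. Since $dt=\rho\,ds$, it implies
$$
\int_c\frac{\abs{\nabla^Au}^2}\rho\,ds\ge\frac{\delta^2}{\ell^2}\int_c\rho\abs u^2ds.
$$
As $\int_c\rho\abs u^2ds\le\ell$, we conclude that
$$
\ell_{\tilde\rho}(c)\ge\ell-\frac12\Big(1-\frac{\delta^2}{\ell^2}\Big)\ell
=\frac12\Big(\ell+\frac{\delta^2}\ell\Big)\ge\delta.
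$$

{\bf Step 2.} {\it We use the minimality of $\rho_A$.}

\medskip
Take admissible densities $\rho_j\to\rho_A$ in $L^2$, fix $\eps>0$, and apply Step 1 to $\rho_j+\eps$. The resulting densities converge in $L^2$ to
$$
\hat\rho=\rho_A+\eps+\frac12\Big(\frac{\abs{\nabla^Au}^2}{\rho_A+\eps}-(\rho_A+\eps)\abs u^2\Big).
$$
Since $\rho_A$ has least norm in a convex set containing $\hat\rho$, we have $\int_\Omega\rho_A(\hat\rho-\rho_A)\ge0$. This gives
$$
\int_\Omega\rho_A^2\abs u^2\le\int_\Omega\abs{\nabla^Au}^2+2\eps\int_\Omega\rho_A,
$$
and we let $\eps\to0$.\qed

\medskip
{\bf Proof of b).} Let $\rho$ be smooth, positive and admissible, and take the $\sigma_i$ of Proposition \ref{frame} with $E=\Omega$. Differentiating $\sum\abs{\sigma_i}^2=1$ shows that the cross terms cancel in
$$
\sum_i\abs{\nabla^A(f\sigma_i)}^2=\abs{df}^2+f^2\sum_i\abs{\nabla^A\sigma_i}^2.
$$
Apply the hypothesis on $W$ to each $f\sigma_i$ and sum. This gives b) with $\rho$ in place of $\rho_A$. Since $f$ is bounded, we may let $\rho\to\rho_A$ in $L^2$.\qed

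\section{Proof of Theorem \ref{all}: higher eigenvalues}

If a single section sufficed in Proposition \ref{frame}, it would be a gauge transformation and the theorem would follow at once. This is impossible in general. For a unit magnetic field on a large disk, a fixed constant density is admissible by the isoperimetric inequality, while Stokes' theorem forces every gauge to be large somewhere.

We show that two sections always suffice. We then use a quantitative form of the classical fact that, over a surface, the sum of a line bundle and its conjugate is trivial.

\subsection{First step: reduction to two sections}

\begin{prop}\label{two}
Let $\rho$ be smooth, positive and admissible. There is a Lipschitz map $\sigma=(\sigma_1,\sigma_2):\Omega\to\C^2$ such that
$$
\abs\sigma=1,\qquad\abs{\nabla^A\sigma}\le N_\gamma\,\rho,
$$
where $N_\gamma\ge1$ depends only on $\gamma$.
\end{prop}

\begin{proof}
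In this proof all distances and norms refer to $\rho^2g$, so we need $\abs{\nabla^A\sigma}\le N_\gamma$.

Apply Lemma \ref{cover}b with $r=\frac13<\frac1{2\sqrt2}$. By Lemma \ref{local}, near the support of each $\psi$ there is a function $e_\psi$ of modulus one, with $\abs{\nabla^Ae_\psi}\le4$ on that support. For $m=1,2,3$ set $s_m=\sum_{\psi\in{\cal F}_m}\psi e_\psi$. The supports in each family are disjoint, so at every point
$$
\max_m\abs{s_m}=1,\qquad\abs{\nabla^As_m}\le K:=3K_\gamma+4.
$$

We now use $s_3$ to push the pair $(s_1,s_2)$ away from zero. Consider the real functions
$$
f_1={\rm Re}(s_1\bar s_3),\qquad f_2={\rm Im}(s_1\bar s_3),\qquad f_3={\rm Re}(s_2\bar s_3).
$$
They are $2K$-Lipschitz, because $d(s_m\bar s_3)=\bar s_3\nabla^As_m+s_m\overline{\nabla^As_3}$.

Apply Lemma \ref{cover}b again, with $r=\frac1{16K}$, and call the new families ${\cal F}'_m$. Each $f_m$ oscillates by at most $\frac18$ on each new support. For $\psi\in{\cal F}'_m$ we can therefore choose a sign $\eps_\psi$ such that $\eps_\psi f_m\ge-\frac18$ on the support of $\psi$. Put
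$$
b_m=\frac14\sum_{\psi\in{\cal F}'_m}\eps_\psi\psi.
$$
Then $\abs{b_m}\le\frac14$ and $\abs{db_m}\le4KK_\gamma$. Where some $\psi\in{\cal F}'_m$ equals $1$, we have $\eps_\psi(f_m+b_m)\ge\frac18$. Hence
\begin{equation}\label{away}
\max_m\abs{f_m+b_m}\ge\tfrac18\quad\text{everywhere.}
\end{equation}
Define
$$
\tau=\big(s_1+(b_1+ib_2)s_3,\ \ s_2+b_3s_3\big).
$$
If $\abs{s_3}=1$ at a point, then $\abs\tau=\abs{\tau\bar s_3}$, and three of the four real coordinates of $\tau\bar s_3$ are the numbers $f_m+b_m$. So $\abs\tau\ge\frac18$ by \eqref{away}. If $\abs{s_3}<1$, then $\abs{s_1}=1$ or $\abs{s_2}=1$, and $\abs\tau\ge1-\frac{\sqrt3}4>\frac18$.

Finally, $\abs{\nabla^A\tau}$ is bounded in terms of $K$ and $K_\gamma$ only. We take $\sigma=\tau/\abs\tau$.
\end{proof}

\subsection{Second step: doubling the operator}

On pairs of functions consider the connection $\tilde\nabla=\nabla^A\oplus\nabla^{-A}$. Since $\nabla^{-A}\bar u=\overline{\nabla^Au}$, the operators $\Delta_A$ and $\Delta_{-A}$ have the same spectrum. Thus $\lambda_k=\lambda_k(\Omega,A)$ is the $2k$-th eigenvalue of the form $\int_\Omega\abs{\tilde\nabla w}^2$. Likewise $\nu_k$ is the $2k$-th eigenvalue of the form $q$ acting on pairs.

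Given $\rho$ and $\sigma$ as in Proposition \ref{two}, set
$$
U=\begin{pmatrix}\sigma_1&\sigma_2\\-\bar\sigma_2&\bar\sigma_1\end{pmatrix}\in SU(2).
$$
For $f:\Omega\to\C^2$ and a tangent vector $X$,
$$
\tilde\nabla_X(Uf)=U\,df(X)+
\begin{pmatrix}\nabla^A_X\sigma_1&\nabla^A_X\sigma_2\\[2pt]
-\overline{\nabla^A_X\sigma_2}&\overline{\nabla^A_X\sigma_1}\end{pmatrix}f,
$$
and the last term has norm $\abs{\nabla^A_X\sigma}\,\abs f$. Hence $w=Uf$ satisfies
\begin{equation}\label{gauge}
\abs w=\abs f,\qquad\Big|\,\abs{\tilde\nabla w}-\abs{df}\,\Big|\le N_\gamma\,\rho\,\abs f.
\end{equation}

\subsection{End of the proof}

Fix $\eps>0$. Let $S$ be a $k$-dimensional space of smooth functions on which $q(f)\le(\nu_k+\eps)\norm f^2$, where $\norm\cdot$ is the $L^2$ norm. Let $T$ be spanned by the first $k$ eigenfunctions of $\Delta_A$. Both are finite-dimensional spaces of bounded functions. So we can choose a smooth, positive, admissible $\rho$, close enough to $\rho_A$ in $L^2$ that
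$$
\int_\Omega\abs{\rho^2-\rho_A^2}\,\abs v^2\le\eps\norm v^2\quad\text{for all $v\in S\cup T$.}
$$

For $f\in S\oplus S$, \eqref{gauge} gives
$$
\int_\Omega\abs{\tilde\nabla(Uf)}^2\le2\int_\Omega\big(\abs{df}^2+N_\gamma^2\rho^2\abs f^2\big)
\le2N_\gamma^2(\nu_k+2\eps)\norm{Uf}^2.
$$
The space $U(S\oplus S)$ has dimension $2k$. By the min-max principle, $\lambda_k\le2N_\gamma^2(\nu_k+2\eps)$.

For $w\in T\oplus\bar T$, \eqref{gauge} and the Hardy inequality \eqref{hardyineq} give
$$
\begin{aligned}
q(U^{-1}w)&\le2\int_\Omega\abs{\tilde\nabla w}^2+\int_\Omega(2N_\gamma^2\rho^2+\rho_A^2)\abs w^2\\
&\le\big((2N_\gamma^2+3)\lambda_k+2N_\gamma^2\eps\big)\norm{U^{-1}w}^2.
\end{aligned}
$$
Hence $\nu_k\le(2N_\gamma^2+3)\lambda_k+2N_\gamma^2\eps$. Letting $\eps\to0$ proves the theorem, with $C_\gamma=2N_\gamma^2+3$.\qed

\medskip
The upper bound for $\lambda_k$ used only that $\rho_A$ is an $L^2$-limit of admissible densities. Under the hypothesis of \eqref{comparison}, $m\rho_{A'}$ is such a limit. So $\lambda_k(\Omega,A)$ is at most $C_\gamma m^2$ times the $k$-th eigenvalue of $\Delta+\rho_{A'}^2$, and \eqref{comparison} follows from Theorem \ref{all} applied to $A'$.

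\section{Proof of Theorem \ref{convex}: convex holes}\label{secconvex}

Set $\delta=2\pi\min_jd(\Phi_j,\Z)$, and let $\rho$ be $E$-admissible. For $1\le j\le N$, let $V_j$ be the set of points of $\Omega$ which are at least as close to $G_j$ as to any other hole.

If $x\in V_j$, the shortest segment from $G_j$ to $x$ lies in $V_j$, and its points other than $x$ are strictly closer to $G_j$ than to the other holes. Hence the sets $V_j$ cover $\Omega$ and overlap in measure zero. We will show that
\begin{equation}\label{cell}
\int_{V_j}\rho^2\ge\frac{\delta^2\beta}{16BL^2}\,\abs{E\cap V_j}.
\end{equation}
Summing over $j$ gives $h(\Omega,A)\ge\delta^2\beta/(16BL^2)$, and the theorem then follows from Theorem \ref{first}.

Fix $j$. We use normal coordinates $(s,t)$, where $s$ is arc-length on $\bd G_j$ and $t$ is the distance to $G_j$. The area element is $J\,ds\,dt$, with $J(s,t)=1+t\kappa(s)$ and curvature $\kappa\ge0$. The distance from $G_j$ to the rest of $\bd\Omega$ is attained along a normal ray, so it is at least $\beta$. Therefore
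$$
V_j=\{0\le t\le\tau(s)\}\quad\text{with}\quad\beta/2\le\tau(s)\le B\le L/2.
$$
The part of a level curve of $t$ inside $G_0$ lies on the boundary of a convex subset of $G_0$, so it has length at most $L$. In particular $\abs{V_j}\le BL$. For $t\le\beta/2$ the level curve $c_t$ is a loop in $V_j$ with flux $\Phi_j$.

\medskip
{\bf Case 1.} {\it One has $\ell_\rho(c_t)\ge\delta/2$ for all $t\in[\beta/4,\beta/2]$.}

\smallskip
By the Cauchy--Schwarz inequality, the integral of $\rho^2$ on each of these curves is at least $\delta^2/(4L)$. Hence $\int_{V_j}\rho^2\ge\delta^2\beta/(16L)$, which implies \eqref{cell}.

\medskip
{\bf Case 2.} {\it One has $\ell_\rho(c_{t_0})<\delta/2$ for some $t_0\in[\beta/4,\beta/2]$.}

\smallskip
Fix a ray which meets $E\cap V_j$, and let $(s,t_1)$ be its last point in that set. Go along the ray from this point to $c_{t_0}$, once around $c_{t_0}$, and back. This loop meets $E$ and has flux $\Phi_j$. So the segment of the ray between $t_0$ and $t_1$ has $\rho$-length at least $\delta/4$. With $t_*=\min(t_0,t_1)$, the Cauchy--Schwarz inequality gives
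$$
\frac{\delta^2}{16}\le\frac B{J(s,t_*)}\int_0^{\tau(s)}\rho^2J\,dt.
$$
On the other hand, $J(s,t_1)/J(s,t_*)\le\max(1,t_1/t_0)\le4B/\beta$, so
$$
\int_0^{\tau(s)}{\bf 1}_E\,J\,dt\le B\,J(s,t_1)\le\frac{4B^2}\beta\,J(s,t_*).
$$
Multiply these two inequalities, use $4B^2\le L^2$, and integrate in $s$. We obtain \eqref{cell}.\qed

\section{Sharpness of the main estimate}\label{sharpness}

\begin{ex}
We show that the constant $1/\pi^2$ is optimal, already on cylinders. For $\eps$ small and $T$ large, take
$$
\Omega=[0,T]\times\R/2\pi\Z,\qquad g=dx^2+\eps^2e^{-2x}d\theta^2,\qquad A=\alpha(x)\,d\theta,
$$
where $\alpha$ is smooth, equals $\frac12$ on $[0,\eps]$ and vanishes on $[2\eps,T]$. The test function equal to $e^{x/2}\sin\frac{\pi(x-2\eps)}{T-2\eps}$ for $x\ge2\eps$, and to zero elsewhere, gives
$$
\lambda_1(\Omega,A)\le\frac14+\frac{\pi^2}{(T-2\eps)^2}.
$$
We claim that
\begin{equation}\label{horn}
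h(\Omega,A)\ge\tfrac14e^{-\eps}(\pi-\pi^2\sqrt\eps)^2.
\end{equation}
Let $\rho$ be $E$-admissible. We may assume $\int_\Omega\rho^2\le\frac{\pi^2}4\abs E$, which is at most $\frac{\pi^3}2\eps$. The circles $\{x={\rm const}\}$ have length at most $2\pi\eps$. By the Cauchy--Schwarz inequality and averaging, one of those with $x\le\eps$ has $\rho$-length at most $\pi^2\sqrt\eps$. Its holonomy angle is $\pi$.

On a meridian which meets $E$, let $x_\theta$ be the least value of $x$ in $E$. Joining this point to the chosen circle along the meridian, as in Section \ref{secconvex}, we get
$$
\tfrac14(\pi-\pi^2\sqrt\eps)^2\le e^{x_\theta+\eps}\int_0^T\rho^2e^{-x}dx,
\qquad\text{while}\qquad
\int_0^T{\bf 1}_E\,e^{-x}dx\le e^{-x_\theta}.
$$
Multiplying and integrating in $\theta$ proves \eqref{horn}. Together with \eqref{main}, this shows that $\lambda_1/h\to1/\pi^2$ as $\eps\to0$ and $T\to\infty$.
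\end{ex}

\begin{ex}\label{expander}
We show that the factor $\log^2\gamma$ is needed for closed potentials. For each prime $p\equiv1\pmod{20}$, Lubotzky, Phillips and Sarnak \cite{LPS} construct a connected $6$-regular graph $\Gamma$ with $p(p^2-1)/2$ vertices, girth $\ell\ge2\log_5p$, and least adjacency eigenvalue at least $-2\sqrt5$. As $6-2\sqrt5>1$, every function $a$ on the vertices satisfies
\begin{equation}\label{signless}
\sum_v\abs{a_v}^2\le\sum_{\text{edges }vw}\abs{a_v+a_w}^2.
\end{equation}

Fix a sphere with six holes $Y$, whose metric is a product near each boundary circle, each circle having length $1$ and a marked point. Take a copy $Y_v$ for each vertex, and a flat cylinder $[0,1]\times\R/\Z$ for each edge. Glue them according to $\Gamma$, matching orientations and marked points. The result is a closed surface $\Omega$ of genus $\gamma=p(p^2-1)+1$.

Let $A=0$ on each $Y_v$, and $A=\pi\chi'(x)\,dx$ on each cylinder, where $\chi$ is a fixed smooth function equal to $0$ near $x=0$ and to $1$ near $x=1$. Then $A$ is closed.

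Collapsing each $Y_v$ to a vertex and each cylinder to a unit edge gives a map $\Omega\to\Gamma$ which does not increase lengths, and $A$ is pulled back from $\Gamma$. A loop shorter than $\ell$ has contractible image, hence zero flux. So the constant density $\pi/\ell$ is $\Omega$-admissible, and
\begin{equation}\label{small}
\max\{h(\Omega,A),\nu_1\}\le\frac1{\abs\Omega}\int_\Omega\rho_A^2\le\frac{\pi^2}{\ell^2}\le\frac{C'}{\log^2\gamma}.
\end{equation}

Now let $u$ be any smooth function, and let $a_v$ be its mean on $Y_v$. For an edge $vw$, let $Z$ be the union of $Y_v$, $Y_w$ and the cylinder between them. On $Z$ we have $A=d\varphi$, where $\varphi=0$ on one of $Y_v,Y_w$ and $\varphi=\pi$ on the other. The Poincar\'e inequality on $Z$, applied to $e^{-i\varphi}u$, gives
$$
\abs{a_v+a_w}^2\le C'\int_Z\abs{\nabla^Au}^2,\qquad
\int_Z\abs u^2\le C'\Big(\abs{a_v}^2+\int_Z\abs{\nabla^Au}^2\Big).
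$$
The constant does not depend on $p$, because $Z$ has only finitely many isometry types. Summing over the edges and using \eqref{signless}, we find $\lambda_1(\Omega,A)\ge c>0$, with $c$ independent of $p$.

With \eqref{small}, this completes the proof of Theorem \ref{first}. It also shows that a factor of order $\log^2\gamma$ is necessary in Theorem \ref{all}, and in Theorem \ref{hardy}b (take $W=\lambda_1$ and $f=1$).
\end{ex}

\section{Appendix}

\subsection{Two theorems on graphs}

Let $G$ be a finite connected graph which embeds in the closed orientable surface of genus $\gamma$. Give all its edges the same length, and let $d_G$ be the path distance on its vertices. Diameters and balls in the next two statements refer to $d_G$.

\medskip
{\bf Fact A.} {\it There is an absolute constant $C_1$ such that, with $b=C_1\log(\gamma+2)\ge1$, the following holds for every $R>0$. There is a random partition of the vertices into sets of diameter at most $R$ such that, for each vertex $v$, the closed ball of center $v$ and radius $R/b$ lies in a single set with probability at least $\frac12$.}

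\smallskip
This is due to Klein, Plotkin and Rao \cite{KPR} for planar graphs, and to Lee and Sidiropoulos \cite{LS} in general; see also \cite{AGGNT}. The use of such partitions to construct test functions, after a conformal change of the metric, comes from the work of Biswal, Lee and Rao \cite{BLR} on the ordinary graph Laplacian.

\medskip
{\bf Fact B.} {\it There is a constant $D_\gamma$, depending only on $\gamma$, such that the following holds for every $R>0$. The vertices can be covered by three families of sets of diameter at most $D_\gamma R$, so that distinct sets of the same family are at distance greater than $R$.}

\smallskip
This says that the graphs of genus at most $\gamma$ have Assouad--Nagata dimension at most $2$. It is a theorem of Bonamy, Bousquet, Esperet, Groenland, Liu, Pirot and Scott \cite{Bo}.

\subsection{Proof of Lemma \ref{cover}}

Let $d$ be the distance of $\Omega$. Given $t>0$, choose a finite set $X$ of interior points such that every point of $\Omega$ is within $t/2$ of $X$. Join each pair $v,w\in X$ by a smooth simple arc in the interior, of length less than $d(v,w)+t$. We take the arcs in general position, so that their union is a finite embedded graph.

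Assign to each edge a rational length slightly larger than its true length, and subdivide the edges so that all have the same assigned length. We obtain a graph $G$ as above, with
\begin{equation}\label{approx}
d\le d_G\le d+t\quad\text{on $X\times X$.}
\end{equation}

{\bf Proof of a).} Take $R=r/2$ and $t=R/(4b)$, and apply Fact A. For a set $S$ of a partition ${\cal P}$, let $S^\circ$ consist of the points of $X$ whose closed $d_G$-ball of radius $4t$ lies in $S$. When $S^\circ$ is not empty, define on $\Omega$
$$
\psi_{{\cal P},S}=\sqrt{{\rm Prob}({\cal P})}\ \big(t-d(\cdot,S^\circ)\big)_+.
$$
Its support has diameter at most $R+2t\le r$. Let $\Psi$ be the vector formed by these finitely many functions.

For a fixed ${\cal P}$, the sets $S^\circ$ are more than $3t$ apart in $\Omega$, by \eqref{approx}. The corresponding supports are disjoint, and so $\abs{d\Psi}^2\le\sum_{\cal P}{\rm Prob}({\cal P})=1$.

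Every point of $\Omega$ is within $t/2$ of some $v\in X$, and $v$ belongs to some $S^\circ$ with probability at least $\frac12$. Hence $\abs\Psi^2\ge t^2/8$. The components $\phi_i$ of $\Psi/\abs\Psi$ therefore satisfy
$$
\sum_i\phi_i^2=1,\qquad\sum_i\abs{d\phi_i}^2\le\frac8{t^2}=\frac{512\,b^2}{r^2}.
$$

{\bf Proof of b).} Put $K_\gamma=5D_\gamma+4$ and $t=r/K_\gamma$, and apply Fact B with $R=5t$. For each set $S$ which meets $X$, define
$$
\psi_S=\min\Big\{1,\ \Big(2-\frac{d(\cdot,S\cap X)}t\Big)_+\Big\}.
$$
This function is $(1/t)$-Lipschitz, and its support has diameter at most $5D_\gamma t+4t=r$. Within one family, the sets $S\cap X$ are more than $4t$ apart in $\Omega$, by \eqref{approx}, so the supports are disjoint. Every point of $\Omega$ is within $t$ of some $S\cap X$, and there $\psi_S=1$.\qed

\end{document}
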